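\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{corollaryalph}[theoremalph]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\interior}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\orb}{\operatorname{Orb}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
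\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Minv}{\mathcal{M}_{\mathrm{inv}}}
\newcommand{\Merg}{\mathcal{M}_{\mathrm{erg}}}
\newcommand{\Lper}{\mathcal{L}_{\mathrm{per}}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{The boundary of the Lyapunov spectrum of homoclinic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\'iaz, Gelfert, Wang, and Yang proved that, for $C^1$-generic diffeomorphisms, the interior vectors of the periodic Lyapunov spectrum of a homoclinic class are realized by fully supported ergodic measures. We extend this to the boundary. For an isolated class every vector is realized, so the spectra of its ergodic measures form a compact convex set. For an arbitrary class every vector is realized, except possibly those in an explicit set of vectors with a zero entry. We also prove that each Lyapunov exponent of an isolated class has exactly one maximizing and one minimizing measure.
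\end{abstract}

\maketitle

\section{Introduction}

\subsection{Interior \emph{versus} boundary}

On a nontrivial hyperbolic basic set, a generic invariant measure is ergodic, has full support, and has zero entropy. This theorem of Sigmund \cite{Sig70} was carried over to isolated homoclinic classes of $C^1$-generic diffeomorphisms by Abdenur, Bonatti, and Crovisier \cite{ABC11}. One may ask whether the Lyapunov exponents of such a measure can be prescribed. The natural range is the closure of the set of spectra of the periodic orbits of the class, which is convex by \cite[Corollary~2]{ABCDW07}.

Ergodic measures with one or several vanishing exponents were constructed in \cite{BDG10,CCGWY19,WZ20}, with the method of \cite{GIKN05}. The closest result to ours is due to D\'iaz, Gelfert, Wang, and Yang \cite{DGWY26}: every vector in the \emph{interior} of that convex set is the spectrum of a fully supported ergodic measure. Crispin and D\'iaz \cite{CD26} obtained a related result for a single central exponent, again for interior values.

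The construction in \cite{DGWY26} corrects the exponents of a periodic orbit by making it spend a little time near another orbit, whose spectrum lies on the opposite side of the target. For a boundary vector no such orbit exists. Passing to a limit of periodic measures does not help either. The limit may be nonergodic, and its exponents may differ from the limits of the exponents. It is thus not clear that a boundary vector is the spectrum of any measure. In this paper we treat the boundary by a variational argument in the space of diffeomorphisms.

\subsection{Lyapunov spectrum of homoclinic classes}

Let $M$ be a closed manifold of dimension $m\ge2$. For $f\in\diff^1(M)$ and a compact invariant set $\Lambda$, let $\Minv(\Lambda,f)$ and $\Merg(\Lambda,f)$ be the sets of invariant and of ergodic probability measures on $\Lambda$. The \emph{Lyapunov spectrum} of an ergodic measure $\mu$ is the vector
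\[
L(\mu)=(\lambda_1(\mu),\dots,\lambda_m(\mu)),\qquad \lambda_1(\mu)\ge\dots\ge\lambda_m(\mu),
\]
of its exponents, repeated according to multiplicity. For an invariant measure one integrates over the ergodic components. If $q$ is periodic, $\mu_q$ is the invariant probability on its orbit $\orb(q)$, and $L(q)=L(\mu_q)$. The spectrum is \emph{simple} if its entries are distinct. The \emph{$\mathrm{u}$-index} of a hyperbolic periodic point is its number of positive exponents.

The \emph{homoclinic class} $H=H(p)$ of a saddle $p$ is the closure of the transverse intersections between the stable and unstable manifolds of its orbit. It is \emph{nontrivial} if $H\ne\orb(p)$, and \emph{isolated} if it is the maximal invariant set in one of its neighborhoods. Following \cite{DGWY26}, put
\[
\cL(H)=\overline{\{L(\mu)\colon\mu\in\Merg(H,f)\}},\qquad
\Lper(H)=\overline{\{L(q)\colon q\in H\text{ periodic}\}}.
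\]
For isolated classes of generic diffeomorphisms these two sets coincide.

Let $k_-$ and $k_+$ be the smallest and the largest $\mathrm{u}$-index of the periodic points of $H$. Let $I(H)$ be the set of those $i\in\{1,\dots,m-1\}$ such that $H$ has a dominated splitting whose dominating bundle has dimension $i$. Every $L=(\lambda_1,\dots,\lambda_m)\in\Lper(H)$ satisfies
\begin{equation}\label{e.signs}
\lambda_{k_-}\ge0\ge\lambda_{k_++1}.
\end{equation}

\begin{definition}\label{d.exceptional}
A vector $L\in\Lper(H)$ is \emph{exceptional} if
\[
\lambda_{k_-}=0\ \text{ and }\ k_-\in I(H),\qquad\text{or}\qquad \lambda_{k_++1}=0\ \text{ and }\ k_+\in I(H).
\]
\end{definition}

\subsection{Main results}

The same residual set $\cR$ serves for all our statements.

\begin{theoremalph}\label{t.A}
There is a residual set $\cR\subset\diff^1(M)$ with the following property. Let $f\in\cR$ and let $H$ be a nontrivial homoclinic class of $f$. Then for every nonexceptional $L\in\Lper(H)$ there is $\mu\in\Merg(H,f)$ with
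\[
L(\mu)=L,\qquad\supp(\mu)=H,\qquad h_\mu(f)=0.
\]
\end{theoremalph}

By \eqref{e.signs}, exceptional vectors lie on the boundary. So Theorem~\ref{t.A} contains \cite[Theorem~A]{DGWY26}. It also covers every boundary vector without zero entries, with any multiplicities, whether or not the class is isolated. For isolated classes we obtain the whole range, and we remove the word ``interior'' from \cite[Theorem~B and Corollary~C]{DGWY26}.

\begin{theoremalph}\label{t.B}
Let $f\in\cR$ and let $H$ be a nontrivial isolated homoclinic class of $f$. Then $H$ has no exceptional vectors, and for every $L\in\cL(H)$ the set
\[
\{\mu\in\Merg(H,f)\colon L(\mu)=L,\ \supp(\mu)=H,\ h_\mu(f)=0\}
\]
is nonempty and dense in $\{\mu\in\Minv(H,f)\colon L(\mu)=L\}$. In particular, the set $\{L(\mu)\colon\mu\in\Merg(H,f)\}$ is compact and convex.
\end{theoremalph}

\begin{corollaryalph}\label{c.C}
If $f\in\cR$ is transitive, then Theorem~\ref{t.B} applies to $H=M$. Thus, for a $C^1$-generic robustly transitive diffeomorphism, the spectra of the fully supported ergodic measures form a compact convex set, which contains the spectrum of every invariant measure.
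\end{corollaryalph}

The next result describes the measures on the boundary. For $v\in\mathbb R^m$ let
\[
\beta_H(v)=\max\{\langle v,L\rangle\colon L\in\Lper(H)\}.
\]

\begin{theoremalph}\label{t.D}
Let $f\in\cR$ and let $H$ be a nontrivial homoclinic class of $f$.
\begin{enumerate}
\item If $\beta_H(v)\ne0$, there is an ergodic measure $\mu_v$, with support $H$ and zero entropy, such that $\mu_{q_n}\to\mu_v$ and $L(q_n)\to L(\mu_v)$ for every sequence of periodic points $q_n\in H$ with $\langle v,L(q_n)\rangle\to\beta_H(v)$.
\item If moreover $H$ is isolated, then $\mu_v$ is the only measure in $\Minv(H,f)$ that maximizes $\langle v,L(\cdot)\rangle$. This applies to each of the functions $\lambda_i$ and $-\lambda_i$.
\item If $H$ is isolated, every $L\in\partial\cL(H)$ with distinct entries is an exposed point of $\cL(H)$, and is the spectrum of exactly one measure in $\Minv(H,f)$.
\end{enumerate}
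\end{theoremalph}

\begin{remark}[What is not proved]\label{r.open}
We know of no example of an exceptional vector, but we cannot exclude them for all nonisolated classes. There are none if $H$ has no dominated splitting. After shrinking $\cR$, there are none if $m=2$, since generic surface classes with a dominated splitting are hyperbolic \cite{PS00,ABCD05}. If $k_-=k_+$, an exceptional vector would contradict the conjecture that a generic nonhyperbolic class contains saddles of different indices \cite[Conjecture~1]{Wan18}. For such a class, even the existence of one fully supported nonhyperbolic ergodic measure is left open in \cite{CCGWY19}. We also do not decide whether $\cL(H)=\Lper(H)$ for nonisolated classes.
\end{remark}

\subsection{Further remarks}

Theorem~\ref{t.D} belongs to ergodic optimization. For a fixed map with specification and a generic continuous potential, the maximizing measure is unique, fully supported, and of zero entropy \cite{BJ02,Bre08,Mor10}. Pavez-Molina \cite{Pav22} proved that rotation sets of generic continuous vector potentials are strictly convex. Jenkinson and Morris \cite{JM08} treated the Lyapunov exponent of $C^1$-generic expanding circle maps. These works are the models for Theorem~\ref{t.D}. In them the base dynamics is fixed, at least up to conjugacy, and one optimizes integrals of continuous functions. Here the exponents are discontinuous, and a perturbation may bring new orbits into the class. So we have no useful upper bound for the spectrum of a perturbation.

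We avoid the need for such a bound. We almost maximize the mean width of the spectrum over an open set of perturbations. This set is defined by giving each invariant measure an allowance for the average size of the perturbation. The allowance is designed so that a periodic orbit close to a nonergodic measure leaves a definite part of it unused. That part can be spent on moving the spectrum of the orbit outwards, which is impossible near the maximum. This argument deals with the boundary, except for the parts forced by the ordering and the signs of the exponents. For the other vectors we combine the correction step of \cite{DGWY26} with the perturbations of Bochi and Bonatti \cite{BB12} and a Baire argument in the style of \cite{Sig70,ABC11}.

Section~\ref{s.prelim} collects the perturbation tools and the generic properties. Theorem~\ref{t.A} is proved in Section~\ref{s.A}, Theorem~\ref{t.B} and Corollary~\ref{c.C} in Section~\ref{s.B}, and Theorem~\ref{t.D} in Section~\ref{s.D}.

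\begin{notation}
Measures converge in the weak$^\ast$ topology and compact sets in the Hausdorff metric. Diffeomorphisms converge in the $C^1$-topology unless we say otherwise. We embed $M$ in a Euclidean space and use the induced metric, which does not affect the exponents. We write $W^{\mathrm s}(q)$ and $W^{\mathrm u}(q)$ for the invariant manifolds of $\orb(q)$, and $q\sim p$ when $q$ and $p$ are homoclinically related. The continuation of $q$ for $g$ is $q_g$. The standard basis of $\mathbb R^m$ is $e_1,\dots,e_m$.
\end{notation}

\section{Preliminaries}\label{s.prelim}

\subsection{Dominated splittings}

An invariant splitting $T_\Lambda M=E\oplus F$ over a compact $g$-invariant set is \emph{dominated of index $i=\dim E$} if, for some $N$, one has $\|Dg^Nu\|\le\frac12\|Dg^Nw\|$ for all $x\in\Lambda$ and all unit vectors $u\in F_x$, $w\in E_x$. Let $I(\Lambda)\subset\{1,\dots,m-1\}$ be the set of indices that occur. If $i\in I(\Lambda)$, then $\lambda_i-\lambda_{i+1}$ is bounded away from zero on $\Minv(\Lambda,g)$. A dominated splitting extends continuously to nearby invariant sets of nearby diffeomorphisms. If $E$ is uniformly expanded, these sets have local strong unstable manifolds of uniform size, which vary continuously with the point and the map. The analogous statement holds if $F$ is contracted. See \cite[Appendix~B]{BDV05}.

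\begin{remark}[General position]\label{r.position}
Let $q,q'$ be saddles, possibly equal, and let $x\in W^{\mathrm u}(q)\cap W^{\mathrm s}(q')$ be nonperiodic. Suppose $\lambda_i>\lambda_{i+1}$ at both $q$ and $q'$. There is a unique $i$-plane at $x$ whose backward iterates approach the dominating bundle over $\orb(q)$. There is a unique $(m-i)$-plane at $g(x)$ whose forward iterates approach the dominated bundle over $\orb(q')$. If $D_xg$ maps the first to a complement of the second, then the domination of index $i$ extends to $\overline{\orb(x)}$. By Franks' lemma \cite{Fra71}, this can be arranged for all such $i$ by an arbitrarily small perturbation near $x$ that keeps the orbits.
\end{remark}

For $1\le k\le m-1$ consider the convex cone
\[
\fC_k=\{\lambda_1\ge\dots\ge\lambda_k\ge0\ge\lambda_{k+1}\ge\dots\ge\lambda_m\}\subset\mathbb R^m.
\]
A periodic point $q$ is a saddle of $\mathrm u$-index $k$ with simple spectrum exactly when $L(q)\in\interior\fC_k$. For a class $H$ we also use the convex cone
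\[
\fC_H=\bigcup_{k_-\le k\le k_+}\fC_k=\{\lambda_1\ge\dots\ge\lambda_m,\ \lambda_{k_-}\ge0\ge\lambda_{k_++1}\}.
\]
Write $\sigma_i(L)=\lambda_1+\dots+\lambda_i$. Let $D(\Lambda)$ be the convex cone generated by the vectors $e_i-e_{i+1}$ with $i\notin I(\Lambda)$. It consists of the $d\in\mathbb R^m$ with $\sigma_i(d)\ge0$ for all $i$ and $\sigma_i(d)=0$ for $i\in I(\Lambda)\cup\{m\}$.

\begin{lemma}\label{l.cone}
Let $L,L'\in\fC_k$ and $0<s<1$, and let $L_n\in\interior\fC_k$ converge to $L$. Then, for large $n$, we have $L_n+t(L'-L)\in\interior\fC_k$ for all $t\in[0,s]$.
\end{lemma}

\begin{proof}
By convexity it suffices to take $t=s$. Let $\alpha\ge0$ be one of the linear inequalities defining $\fC_k$. If $\alpha(L)=0$, then $\alpha(L_n+s(L'-L))\ge\alpha(L_n)>0$. Otherwise $\alpha(L_n+s(L'-L))$ tends to $(1-s)\alpha(L)+s\alpha(L')>0$.
\end{proof}

\subsection{Lyapunov exponents and test functionals}

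We need a form of Fatou's lemma. It follows from the usual one and Skorokhod's representation theorem.

\begin{lemma}\label{l.fatou}
Let $\nu_n\to\nu$ be probability measures on $M$, and let $u_n,u$ be uniformly bounded Borel functions. If $\limsup u_n(y_n)\le u(y)$ whenever $y_n\to y$, then $\limsup\int u_n\,d\nu_n\le\int u\,d\nu$.
\end{lemma}

The properties we want will be detected by a countable family of \emph{test functionals} $\Phi(g,\nu)$, defined for $\nu\in\Minv(M,g)$. Each comes with a continuous \emph{reference function} $\Phi^0(\nu,L)$.

\begin{itemize}
\item[(T1)] For $1\le i\le m$:
\[
\Phi(g,\nu)=\sigma_i(L(\nu))=\inf_N\frac1N\int\log\|\wedge^iDg^N\|\,d\nu,\qquad\Phi^0=\sigma_i(L).
\]
\item[(T2)] For $\varphi$ in a countable dense subset of $C^0(M)$, with $\varphi^*$ the limit of its Birkhoff averages:
\[
\Phi(g,\nu)=\int|\varphi^*|\,d\nu=\inf_N\frac1N\int\Big|\sum_{j=0}^{N-1}\varphi\circ g^j\Big|\,d\nu,\qquad\Phi^0=\Big|\int\varphi\,d\nu\Big|.
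\]
\item[(T3)] For $V$ in a countable basis of open sets of $M$:
\[
\Phi(g,\nu)=\inf_N\nu\Big(\bigcap_{j=0}^{N-1}g^{-j}(M\setminus V)\Big),\qquad\Phi^0=0.
\]
\item[(T4)] For $z$ in a countable dense subset of $M$, with $\xi_{z,r}$ the partition of $M$ into the ball $B_r(z)$ and its complement:
\[
\Phi(g,\nu)=\int_0^1h_\nu(g,\xi_{z,r})\,dr,\qquad\Phi^0=0.
\]
\end{itemize}
The three infima are also limits, by subadditivity or monotonicity. The averaging in (T4) is borrowed from Downarowicz's entropy of continuous functions \cite{Dow05}.

\begin{lemma}\label{l.test}
Each test functional is affine in $\nu$, and is bounded when $\|Dg^{\pm1}\|$ is bounded. If $g_n\to g$ and the $g_n$-invariant measures $\nu_n$ converge to $\nu$, then
\[
\limsup\Phi(g_n,\nu_n)\le\Phi(g,\nu).
\]
For the types {\rm(T2)--(T4)}, uniform convergence $g_n\to g$ suffices.
\end{lemma}

\begin{proof}
Affinity and boundedness are clear. In (T1) and (T2), $\Phi$ is an infimum of continuous functions. In (T3), each term of the infimum is upper semicontinuous by Lemma~\ref{l.fatou}. In (T4), for all but countably many $r$ the sphere of radius $r$ about $z$ is $\nu$-null. For these $r$ and every $N$, the $\nu_n$-entropy of $\bigvee_{j<N}g_n^{-j}\xi_{z,r}$ converges to the $\nu$-entropy of $\bigvee_{j<N}g^{-j}\xi_{z,r}$. Hence $\limsup h_{\nu_n}(g_n,\xi_{z,r})\le h_\nu(g,\xi_{z,r})$, and we integrate in $r$.
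\end{proof}

Given a class $H$ of $f$, we call a test functional \emph{relevant} unless it is of type (T3) with $V\cap H=\emptyset$. Its \emph{defect} is the upper semicontinuous function
\[
\Delta_\Phi(\mu,L)=\Phi(f,\mu)-\Phi^0(\mu,L).
\]
If periodic orbits $\orb(q_n)$ converge to $H$ and $\Phi$ is relevant, then
\begin{equation}\label{e.periodicdefect}
\Delta_\Phi(\mu_{q_n},L(q_n))=0\qquad\text{for all large }n.
\end{equation}

\begin{lemma}\label{l.defect}
Let $\mu\in\Minv(H,f)$ and $L\in\mathbb R^m$. If $\Delta_\Phi(\mu,L)=0$ for every relevant $\Phi$, then $\mu$ is ergodic, $L(\mu)=L$, $\supp(\mu)=H$, and $h_\mu(f)=0$.
\end{lemma}

\begin{proof}
Type (T1) gives $L(\mu)=L$. By (T2) and density, $\int|\varphi^*|\,d\mu=|\int\varphi\,d\mu|$ for all continuous $\varphi$. Applied to functions of zero mean, this gives ergodicity. If $\mu(V)=0$, the functional in (T3) equals $1$, so $V$ does not meet $H$. By (T4), the Borel sets are generated by countably many balls whose partitions have zero entropy. Finite joins of these partitions have zero entropy too, so $h_\mu(f)=0$.
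\end{proof}

\subsection{Perturbations along periodic orbits}

Let $q$ be a saddle of $g$. A \emph{path} over $\orb(q)$ is a family of linear isomorphisms
\[
A_{x,t}\colon T_xM\to T_{g(x)}M,\qquad x\in\orb(q),\ t\in[0,s],
\]
continuous in $t$, with $A_{x,0}=D_xg$. It is \emph{hyperbolic} if the product along the orbit is hyperbolic for each $t$. Its \emph{radius} is the maximum of the numbers $\|A_{x,t}^{\pm1}-A_{x,0}^{\pm1}\|$.

\begin{lemma}[{Gourmelon \cite[Theorems~2 and~3]{Gou16}}]\label{l.gourmelon}
Let $q\sim p$ be saddles of $g$ with different orbits, $V$ a neighborhood of $\orb(q)$, and $\varepsilon>0$.
\begin{enumerate}
\item Given a hyperbolic path over $\orb(q)$ of radius less than $\varepsilon$, there is $g'$ that is $\varepsilon$-close to $g$, equals $g$ on $\orb(q)$ and outside $V$, keeps the relation $q\sim p$, and satisfies $D_xg'=A_{x,s}$ on $\orb(q)$.
\item If the period of $q$ exceeds a constant depending only on $g$ and $\varepsilon$, there is $g'$ that is $\varepsilon$-close to $g$, equals $g$ on $\orb(q)$ and outside $V$, keeps $q\sim p$ and $L(q)$, and for which the eigenvalues of $q$ are real.
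\end{enumerate}
\end{lemma}

Gourmelon's statements preserve given compact pieces of $W^{\mathrm s}(q)$ and $W^{\mathrm u}(q)$. The relation $q\sim p$ is kept by taking these to be discs around two transverse heteroclinic points, and $V$ small.

\begin{lemma}[{Bochi and Bonatti \cite[Theorems~2 and~4.1]{BB12}}]\label{l.BB}
Let $q_n$ be saddles of $f$ with $L(q_n)\in\interior\fC_k$, whose periods tend to infinity and whose orbits converge to $\Lambda$. Let $L_n\in\interior\fC_k$ satisfy $L(q_n)-L_n\in D(\Lambda)$. Then for large $n$ there are hyperbolic paths over $\orb(q_n)$, with radii tending to zero, whose endpoints have spectrum $L_n$.
\end{lemma}

We need a version of Lemma~\ref{l.gourmelon} that controls the derivative near each point of the orbit separately.

\begin{lemma}\label{l.controlled}
Let $q\sim p$ be saddles of $g$ with different orbits, and let $(A_{x,t})_{t\in[0,s]}$ be a hyperbolic path over $\orb(q)$. There are diffeomorphisms $g_j$, converging uniformly to $g$ and with $\|Dg_j^{\pm1}\|$ uniformly bounded, such that:
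\begin{enumerate}
\item $g_j=g$ on $\orb(q)$ and outside its $1/j$-neighborhood;
\item $q\sim p$ for $g_j$, and $D_xg_j=A_{x,s}$ for $x\in\orb(q)$;
\item if $y_j\to x\in\orb(q)$, then every accumulation point of $D_{y_j}g_j$ is one of the maps $A_{x,t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a large $j$. Choose $0=t_0<\dots<t_r=s$ so that each piece of the path has radius less than $1/j$. Apply Lemma~\ref{l.gourmelon}(1) to the pieces in turn. This gives maps $G_0=g,G_1,\dots,G_r=g_j$, where $G_{i+1}$ is $1/j$-close to $G_i$ and equals it outside a union $V_i$ of small balls centered on $\orb(q)$. We take $V_0$ inside the $1/j$-neighborhood of $\orb(q)$. Once $G_i$ is known, we take $V_i\subset V_{i-1}$ so small that $DG_i$ is $1/j$-close to $A_{x,t_i}$ on the ball around $x$. Put $V_r=\emptyset$.

If $y\in V_i\setminus V_{i+1}$ lies in the ball around $x$, then $D_yg_j=D_yG_{i+1}$ is at distance $O(1/j)$ from $A_{x,t_i}$. Outside $V_0$ we have $Dg_j=Dg$. This proves (3) and the bound on the derivatives. Items (1) and (2) hold by construction. Uniform convergence follows from (1) and the bound on the derivatives.
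\end{proof}

\subsection{Homoclinic classes of $C^1$-generic diffeomorphisms}

\subsubsection{Known generic properties}

\begin{theorem}\label{t.generic}
There is a residual set $\cR_0\subset\diff^1(M)$ such that every $f\in\cR_0$ has the following properties.
\begin{enumerate}
\item\label{g.class} The periodic points are hyperbolic and dense in the chain recurrent set. The chain recurrence class of a periodic point is its homoclinic class. The $\mathrm u$-indices in a class form an interval of integers, and saddles of the same class and $\mathrm u$-index are homoclinically related.
\item\label{g.cycle} Let $q,q'$ be saddles of the same class with different orbits. Then $q_g,q'_g$ are in the same class for all $g\in\cR_0$ near $f$. Moreover, there are $g$ arbitrarily near $f$ such that $W^{\mathrm u}(q_g)$ meets $W^{\mathrm s}(q'_g)$ and $W^{\mathrm u}(q'_g)$ meets $W^{\mathrm s}(q_g)$.
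\item\label{g.index} If $g_n\to f$, and hyperbolic periodic orbits of $g_n$ of $\mathrm u$-index $k$ converge to $\Lambda$, then $\Lambda$ is a limit of periodic orbits of $f$ of $\mathrm u$-index $k$.
\item\label{g.isolated} If $H$ is a nontrivial isolated class and $\mu\in\Minv(H,f)$, there are periodic points $q_n\in H$ with $\mu_{q_n}\to\mu$ and $L(q_n)\to L(\mu)$.
\end{enumerate}
\end{theorem}

Item \eqref{g.class} comes from the Kupka--Smale theorem and \cite{BC04,ABCDW07}. For \eqref{g.cycle} see \cite[Section~2]{ABCDW07}. Item \eqref{g.index} holds at the continuity points of the lower semicontinuous map that sends $g$ to the closure of the set of its hyperbolic periodic orbits of $\mathrm u$-index $k$. Item \eqref{g.isolated} combines \cite[Theorem~3.5(a)]{ABC11} and \cite[Corollary~1.7]{BB12}, as noted in \cite{DGWY26}.

A \emph{family of saddles} is an open set $\cU\subset\diff^1(M)$ on which $\|Dg^{\pm1}\|$ is bounded, together with an open set $U\subset M$ and an integer $\pi$, such that for each $g\in\cU$ the map $g^\pi$ has exactly one fixed point $p_g$ in $U$. We require $p_g$ to be a saddle of constant $\mathrm u$-index that depends continuously on $g$. By second countability we can fix countably many families that contain every saddle of every diffeomorphism.

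\subsubsection{Measures and spectra of periodic orbits}

It is useful to record the measure together with the spectrum. Consider the compact set
\[
\cP(H)=\overline{\{(\mu_q,L(q))\colon q\in H\text{ periodic}\}}\subset\Minv(H,f)\times\mathbb R^m.
\]
It projects onto $\Lper(H)\subset\fC_H$. The next proposition is a joint version of results in \cite{ABCDW07,ABC11,BB12}. Its first two steps follow the constructions of \cite{BDPR03,ABCDW07,CCGWY19}.

\begin{proposition}\label{p.P}
There is a residual set $\cR_1\subset\cR_0$ such that, for every $f\in\cR_1$ and every nontrivial homoclinic class $H$ of $f$:
\begin{enumerate}
\item\label{P.convex} $\cP(H)$ is convex.
\item\label{P.approx} If $(\mu,L)\in\cP(H)$ and $L\in\fC_k$ with $k_-\le k\le k_+$, then there are saddles $q_n\in H$ with $L(q_n)\in\interior\fC_k$ and $(\mu_{q_n},L(q_n),\orb(q_n))\to(\mu,L,H)$.
\item\label{P.major} If $(\mu,L)\in\cP(H)$, $L'\in\fC_H$, and $L-L'\in D(H)$, then $(\mu,L')\in\cP(H)$.
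\end{enumerate}
\end{proposition}

\begin{proof}
For a family of saddles and $g\in\cU\cap\cR_0$, let $\cX(g)$ be the closure of the set of triples $(\mu_q,L(q),\orb(q))$, where $q\in H(p_g)$ is periodic with simple spectrum. By Theorem~\ref{t.generic}\eqref{g.cycle}, $\cX$ is lower semicontinuous on $\cU\cap\cR_0$. So its discontinuity points form a meager set. Remove these sets from $\cR_0$, for all families, to obtain $\cR_1$.

Let $f\in\cR_1$ and $H=H(p_f)$. Call a saddle $r$ of $g\in\cU$ \emph{linked} if $r_{g'}\in H(p_{g'})$ for all $g'\in\cR_0$ near $g$. For example, if $q\in H$ is a fixed saddle and $g$ is near $f$, then every $r\sim q_g$ is linked. Continuity of $\cX$ at $f$ gives:
\begin{itemize}
\item[$(*)$] If $g_n\to f$ and $r_n$ is a linked saddle of $g_n$ with simple spectrum, then all accumulation points of $(\mu_{r_n},L(r_n),\orb(r_n))$ are in $\cX(f)$.
\end{itemize}

\step{Simple spectrum and dense orbits.} We first show that
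\begin{equation}\label{e.PX}
\cP(H)\times\{H\}\subset\cX(f).
\end{equation}
Let $q\in H$ be periodic and $\varepsilon>0$. Choose a transverse homoclinic point $x$ of $q$ whose orbit is $\varepsilon$-dense in $H$. By Remark~\ref{r.position}, after a small perturbation the hyperbolic set $\Gamma=\overline{\orb(x)}$ has a dominated splitting such that $q$ has a single exponent on each bundle. The shadowing lemma gives saddles $r_n\sim q$ with $\orb(r_n)\to\Gamma$ and $\mu_{r_n}\to\mu_q$. On each bundle the largest exponent is upper semicontinuous and the smallest is lower semicontinuous. Hence $L(r_n)\to L(q)$. For large $n$, Lemma~\ref{l.gourmelon}(2) makes the eigenvalues of $r_n$ real, and a further arbitrarily small perturbation makes its spectrum simple. Letting $\varepsilon\to0$ and using $(*)$, we get $(\mu_q,L(q),H)\in\cX(f)$. This proves \eqref{e.PX}.

\step{Convexity.} Let $q,q'\in H$ be saddles with simple spectrum, different orbits, and $\mathrm u$-indices $k\ge k'$. Let $t\in(0,1)$ be such that $tL(q)+(1-t)L(q')$ has no zero entry; this excludes finitely many $t$. By \eqref{e.PX}, it suffices to prove
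\begin{equation}\label{e.combination}
t(\mu_q,L(q))+(1-t)(\mu_{q'},L(q'))\in\cP(H).
\end{equation}
Take $g$ near $f$ with points $y\in W^{\mathrm u}(q_g)\cap W^{\mathrm s}(q'_g)$ and $x\in W^{\mathrm u}(q'_g)\cap W^{\mathrm s}(q_g)$. By Remark~\ref{r.position} we may assume that $\Gamma=\overline{\orb(x)}\cup\overline{\orb(y)}$ has a dominated splitting into lines.

By the Hartman--Grobman theorem at $q'_g$, there are orbit segments that start near $y$, follow its orbit, turn any prescribed large number of times around $\orb(q'_g)$, and then follow the orbit of $x$ until they end near $x$. The errors tend to zero as the number of turns grows. Similarly there are segments from near $x$ to near $y$ that turn around $\orb(q_g)$. The points $x$ and $y$ are isolated in $\Gamma$, so long segments visit fixed small balls around them only at their ends. Perturbing in these balls, we join a segment of each kind. We obtain $g_n\to g$ with periodic orbits $\orb(r_n)\to\Gamma$ such that $\mu_{r_n}\to t\mu_{q_g}+(1-t)\mu_{q'_g}$. As the bundles are continuous lines, $L(r_n)\to tL(q_g)+(1-t)L(q'_g)$. So $r_n$ is a saddle with simple spectrum for large $n$.

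Over $\Gamma$, the first $k'$ lines are uniformly expanded and the last $m-k$ are uniformly contracted, because this holds on the two periodic orbits, which carry all invariant measures. Thus $\orb(r_n)$ has strong unstable and strong stable manifolds of these dimensions and of uniform size. For large $n$, the former meets $W^{\mathrm s}(q'_{g_n})$ transversely and the latter meets $W^{\mathrm u}(q_{g_n})$ transversely. These intersections persist, so $r_n$ is linked by Theorem~\ref{t.generic}\eqref{g.class} and~\eqref{g.cycle}. Letting $g\to f$, property $(*)$ gives \eqref{e.combination}.

\step{Choice of the index.} If $L\in\interior\fC_k$, item \eqref{P.approx} follows from \eqref{e.PX}. In general, Theorem~\ref{t.generic}\eqref{g.class} and \eqref{e.PX} provide a saddle $q\in H$ with $L(q)\in\interior\fC_k$. Apply the previous case to $(1-t)(\mu,L)+t(\mu_q,L(q))$ and let $t\to0$.

\step{Mixing the exponents.} To prove \eqref{P.major}, cut the segment $[L,L']\subset\fC_H$ into finitely many pieces, each inside one $\fC_k$. We may thus assume $L,L'\in\fC_k$. Take $q_n$ from \eqref{P.approx}. Their periods tend to infinity, and $q_n\sim q_1$. Fix $0<s<1$. By Lemma~\ref{l.cone}, $L_n=L(q_n)+s(L'-L)$ is in $\interior\fC_k$ for large $n$. Lemmas~\ref{l.BB} and~\ref{l.gourmelon}(1) give $g_n\to f$ for which $q_n\sim q_1$ has the same orbit and has spectrum $L_n$. By $(*)$, $(\mu,L+s(L'-L))\in\cP(H)$. Now let $s\to1$.
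\end{proof}

\section{Proof of Theorem~\ref{t.A}}\label{s.A}

The main step is the following continuity property at the boundary. We prove it in Section~\ref{ss.key} and deduce Theorem~\ref{t.A} in Section~\ref{ss.end}.

\begin{theorem}\label{t.key}
There is a residual set $\cR_2\subset\diff^1(M)$ with the following property. Let $f\in\cR_2$, let $p$ be a saddle of $\mathrm u$-index $k$, and let $q_n\sim p$ be saddles with simple spectrum such that $\mu_{q_n}\to\mu$ and $L(q_n)\to L$. Suppose that there are $v\in\mathbb R^m$ and $L'\in\fC_k$ with
\begin{equation}\label{e.outward}
\sup_{q\sim p}\,\langle v,L(q)\rangle=\langle v,L\rangle<\langle v,L'\rangle.
\end{equation}
Then $\Phi(f,\mu_{q_n})\to\Phi(f,\mu)$ for every test functional $\Phi$.
\end{theorem}

\subsection{Proof of Theorem~\ref{t.key}}\label{ss.key}

Fix a family of saddles $(p_g)_{g\in\cU}$ of $\mathrm u$-index $k$, a test functional $\Phi$, and a rational number $\gamma\in(0,1)$. Let $K\ge1$ bound $\|Dg^{\pm1}\|$, and let $R\ge1$ bound the norms of all spectra, for $g\in\cU$. Replacing $\Phi$ by $(\Phi+B)/(2B)$ for a large $B\ge1$, we assume $0\le\Phi\le1$ on $\cU$. Put
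\[
\beta_g(u)=\sup_{q\sim p_g}\langle u,L(q)\rangle,\qquad
W(g)=\int_{S^{m-1}}\beta_g(u)\,du,
\]
where $du$ is normalized spherical measure. Each $\beta_g$ is $R$-Lipschitz. Homoclinic relations persist, so $g\mapsto\beta_g(u)$ is lower semicontinuous. By Fatou's lemma, $W$ is lower semicontinuous. It is also bounded.

Call $g\in\cU$ \emph{bad} if there are saddles $q_n\sim p_g$ with simple spectrum, limits $\mu_{q_n}\to\mu$ and $L(q_n)\to L$, a unit vector $v$, and $L'\in\fC_k$ such that
\begin{equation}\label{e.bad}
\begin{gathered}
\langle v,L\rangle=\beta_g(v),\qquad |L'-L|\le1,\qquad\langle v,L'-L\rangle\ge\gamma,\\
\Phi(g,\mu_{q_n})\le\Phi(g,\mu)-\gamma\quad\text{for all }n.
\end{gathered}
\end{equation}
Suppose the conclusion of the theorem fails for $f$. Use Lemma~\ref{l.test}, pass to a subsequence, normalize $v$, and move $L'$ towards $L$. This shows that $f$ is bad for some family, some $\Phi$, and some $\gamma$. There are countably many such choices, so it suffices to prove that the bad diffeomorphisms are nowhere dense. Assume instead that they are dense in a nonempty open set $\cV\subset\cU$.

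\step{The open set $\cG$.} Fix $f_0\in\cV$ and define the continuous function
\[
c_g(x)=|g(x)-f_0(x)|+\|D_xg-D_xf_0\|,
\]
where both derivatives are seen as maps from $T_xM$ to the ambient Euclidean space. Choose $\varepsilon\in(0,1)$ such that every diffeomorphism with $\max c_g<\varepsilon$ is in $\cV$. Let
\[
\Psi(g,\nu)=\int c_g\,d\nu+\frac\varepsilon2\,\Phi(g,\nu),
\]
and
\[
\cG=\big\{g\colon\max c_g<\varepsilon\ \text{ and }\ \Psi(g,\nu)<\varepsilon\text{ for all }\nu\in\Minv(M,g)\big\}.
\]
Then $f_0\in\cG\subset\cV$. The set $\cG$ is open, by Lemma~\ref{l.test} and compactness of the space of probability measures.

\step{The constants $s,\delta$ and the diffeomorphism $g$.} Let
\[
s=\frac{\varepsilon\gamma}{4K+m},\qquad\delta=\frac{\omega s\gamma}4,
\]
where $\omega>0$ is the measure of a cap $\{u\in S^{m-1}\colon|u-v|\le s\gamma/(8R)\}$. The set
\begin{equation}\label{e.almostmax}
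\{g\in\cG\colon W(g)>\sup\nolimits_{\cG}W-\delta\}
\end{equation}
is open and nonempty, so it contains a bad $g$. Take $q_n,\mu,L,v,L'$ as in \eqref{e.bad} and write $w=L'-L=(w_1,\dots,w_m)$. We will find an element of $\cG$ at which $W$ is at least $W(g)+\delta$.

\step{The periodic orbit $\orb(q)$.} Choose a finite set $Q\ni p_g$ of saddles homoclinically related to $p_g$, whose spectra are $\delta$-dense among the spectra of all such saddles. No orbit occurs infinitely often among the $\orb(q_n)$, since $\mu_{q_n}\ne\mu$ by \eqref{e.bad}. Also, by \eqref{e.bad},
\[
\limsup\Psi(g,\mu_{q_n})\le\Psi(g,\mu)-\frac{\varepsilon\gamma}2<\varepsilon-\frac{\varepsilon\gamma}2.
\]
Using Lemma~\ref{l.cone} as well, we can fix $q=q_n$ whose orbit avoids $Q$ and such that
\begin{align}
&\Psi(g,\mu_q)<\varepsilon-\varepsilon\gamma/2,\label{e.room}\\
&L(q)+tw\in\interior\fC_k\quad\text{for all }t\in[0,s],\label{e.incone}\\
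&\langle v,L(q)+sw\rangle>\beta_g(v)+\tfrac34s\gamma.\label{e.gain}
\end{align}

\step{The perturbation.} We distribute the perturbation along the orbit according to the room left at each point. Put
\[
a(x)=\frac{\varepsilon-c_g(x)}{\int(\varepsilon-c_g)\,d\mu_q}\quad\text{for }x\in\orb(q),\qquad a(x)=0\quad\text{otherwise}.
\]
Then $a\ge0$ and $\int a\,d\mu_q=1$. By \eqref{e.room} and $\Phi\ge0$, the denominator exceeds $\varepsilon\gamma/2$. Hence
\begin{equation}\label{e.weights}
s\,a(x)\le\frac{2(\varepsilon-c_g(x))}{4K+m}<1.
\end{equation}

Since $q$ has simple spectrum, $\orb(q)$ carries an invariant flag whose $i$th space corresponds to the $i$ largest exponents. In orthonormal bases adapted to this flag, the maps $D_xg$ are upper triangular. In these bases define
\[
A_{x,t}=D_xg\circ\diag\big(e^{ta(x)w_1},\dots,e^{ta(x)w_m}\big),\qquad t\in[0,s].
\]
These maps are upper triangular too, and their product along the orbit has spectrum $L(q)+tw$. By \eqref{e.incone} the path is hyperbolic. By \eqref{e.weights} and $|w|\le1$,
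\begin{equation}\label{e.size}
\|A_{x,t}-D_xg\|\le K(e^{sa(x)}-1)\le2Ks\,a(x)<\varepsilon-c_g(x).
\end{equation}
Let $g_j$ be the diffeomorphisms given by Lemma~\ref{l.controlled} for this path and $q\sim p_g$. Put $\bar c=c_g+2Ks\,a$. By Lemma~\ref{l.controlled} and \eqref{e.size},
\begin{equation}\label{e.cbar}
\limsup c_{g_j}(y_j)\le\bar c(y)<\varepsilon\qquad\text{whenever }y_j\to y.
\end{equation}

\begin{claim}\label{cl.Phi}
Suppose that, along a subsequence, $\nu_j\in\Minv(M,g_j)$ converge to $\nu$. Let $\theta=\nu(\orb(q))$. Then $\nu$ is $g$-invariant and
\[
\limsup\Phi(g_j,\nu_j)\le\Phi(g,\nu)+\theta ms.
\]
\end{claim}

\begin{proof}
Since $g_j\to g$ uniformly, $\nu$ is $g$-invariant, and Lemma~\ref{l.test} settles the types (T2)--(T4). For (T1) it suffices to prove the inequality before rescaling $\Phi$.

In the lexicographic bases, the maps $\wedge^iA_{x,t}$ are bounded upper triangular matrices of size $b=\binom mi$. Each diagonal entry has modulus at most $e^{msa(x)}$ times that of the corresponding entry of $\wedge^iD_xg$. Recall that $a$ has mean one on the orbit. So a product of diagonal entries in a fixed position, along $\ell$ consecutive points of the orbit and with arbitrary parameters $t$, has modulus at most $Ce^{\ell(\sigma_i(L(q))+ms)}$. Here $C$ does not depend on $\ell$.

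An entry of a product of $N$ upper triangular matrices of size $b$ is a sum of at most $N^b$ terms, each with fewer than $b$ off-diagonal factors. Hence there is $C'$ such that
\[
\|\wedge^i(A_{g^{N-1}(x),t_{N-1}}\circ\dots\circ A_{x,t_0})\|\le C'N^be^{N(\sigma_i(L(q))+ms)}
\]
for all $N$, all $x\in\orb(q)$, and all $t_0,\dots,t_{N-1}\in[0,s]$.

Fix $N$ and let $y_j\to y$. If $y\in\orb(q)$, every accumulation point of $D_{y_j}g_j^N$ is a product of this form, by Lemma~\ref{l.controlled}(3). Otherwise $D_{y_j}g_j^N\to D_yg^N$. Lemma~\ref{l.fatou} now gives
\begin{align*}
\limsup\Phi(g_j,\nu_j)\le{}&\int_{M\setminus\orb(q)}\frac1N\log\|\wedge^iDg^N\|\,d\nu\\
&+\theta\Big(\sigma_i(L(q))+ms+\frac{\log(C'N^b)}N\Big).
\end{align*}
As $N\to\infty$, the right-hand side tends to $\Phi(g,\nu)+\theta ms$.
\end{proof}

\begin{claim}\label{cl.inG}
For large $j$ we have $g_j\in\cG$.
\end{claim}

\begin{proof}
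By \eqref{e.cbar} and compactness, $\max c_{g_j}<\varepsilon$ for large $j$. Suppose that $\Psi(g_j,\nu_j)\ge\varepsilon$ along a subsequence, with $\nu_j\in\Minv(M,g_j)$ and $\nu_j\to\nu$. Write $\nu=\theta\mu_q+(1-\theta)\nu'$, where $\theta=\nu(\orb(q))$ and $\nu'\in\Minv(M,g)$. By \eqref{e.cbar} and Lemma~\ref{l.fatou},
\[
\limsup\int c_{g_j}\,d\nu_j\le\int\bar c\,d\nu=\int c_g\,d\nu+2Ks\theta.
\]
By the choice of $s$, we have $2Ks+\varepsilon ms/2\le\varepsilon\gamma/2$. Claim~\ref{cl.Phi} and the affinity of $\Psi(g,\cdot)$ then give
\[
\limsup\Psi(g_j,\nu_j)\le\theta\Big(\Psi(g,\mu_q)+\frac{\varepsilon\gamma}2\Big)+(1-\theta)\Psi(g,\nu').
\]
The right-hand side is less than $\varepsilon$, by \eqref{e.room} and because $g\in\cG$. This is a contradiction.
\end{proof}

\step{The increase of $W$.} Choose transverse heteroclinic orbits that relate each saddle of $Q$ to $p_g$. The closure of their union with the orbits of $Q$ is disjoint from $\orb(q)$. So for large $j$ the maps $g_j$ and $g$ agree near this closure, and $p_{g_j}=p_g$. The saddles of $Q$ keep their spectra and their relation to $p_g$. Therefore
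\[
\beta_{g_j}(u)\ge\beta_g(u)-\delta\qquad\text{for all }u\in S^{m-1}.
\]
Moreover, $q\sim p_g$ for $g_j$, and its spectrum is now $L(q)+sw$. If $|u-v|\le s\gamma/(8R)$, then \eqref{e.gain} and the Lipschitz bounds give
\[
\beta_{g_j}(u)\ge\langle u,L(q)+sw\rangle\ge\beta_g(u)+\frac{s\gamma}2.
\]
Integrating, and using that $g$ belongs to the set \eqref{e.almostmax}, we obtain
\[
W(g_j)\ge W(g)-\delta+\frac{\omega s\gamma}2=W(g)+\delta>\sup\nolimits_{\cG}W.
\]
This contradicts Claim~\ref{cl.inG} and proves Theorem~\ref{t.key}. \qed

\subsection{End of the proof of Theorem~\ref{t.A}}\label{ss.end}

Let $\cR=\cR_1\cap\cR_2$. Fix $f\in\cR$ and a nontrivial class $H$. Call $v\in\mathbb R^m$ \emph{free} if
\[
\beta_H(v)<\sup\{\langle v,L'\rangle\colon L'\in\fC_H\}.
\]

\begin{proposition}\label{p.free}
Let $v$ be free and let $(\mu,L)\in\cP(H)$ satisfy $\langle v,L\rangle=\beta_H(v)$. Then $\Delta_\Phi(\mu,L)=0$ for every relevant $\Phi$.
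\end{proposition}

\begin{proof}
Take $L'\in\fC_H$ with $\langle v,L'\rangle>\langle v,L\rangle$. The convex set $\fC_H$ is a finite union of closed cones $\fC_k$. So, after moving $L'$ towards $L$, both vectors lie in the same $\fC_k$, with $k_-\le k\le k_+$. Take the saddles $q_n$ of Proposition~\ref{p.P}\eqref{P.approx}. They are homoclinically related to $p=q_1$, and \eqref{e.outward} holds. Theorem~\ref{t.key}, the continuity of $\Phi^0$, and \eqref{e.periodicdefect} give
\[
\Delta_\Phi(\mu,L)=\lim_n\Delta_\Phi(\mu_{q_n},L(q_n))=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{l.dichotomy}
Let $L\in\Lper(H)$ be nonexceptional. Then either $\langle v,L\rangle=\beta_H(v)$ for some free $v$, or $L$ is an interior point of $\Lper(H)-D(H)$.
\end{lemma}

\begin{proof}
The set $\Lper(H)-D(H)$ is convex and contains $L$. If $L$ is not interior, some $v\ne0$ attains its maximum over this set at $L$. Then $\langle v,L\rangle=\beta_H(v)$, and $\langle v,d\rangle\ge0$ for $d\in D(H)$. That is,
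\[
v_i\ge v_{i+1}\qquad\text{for }i\in\{1,\dots,m-1\}\setminus I(H).
\]
We show that $v$ is free. Recall that $\lambda_j>\lambda_{j+1}$ for $j\in I(H)$.

Suppose $v_i<0$ for some $i$. Let $j\ge i$ be the smallest index in $I(H)\cup\{m\}$. Then $v_j\le v_i<0$. For small $t>0$ the vector $L-te_j$ has nonincreasing entries. It lies in $\fC_H$ unless $j=k_-$ and $\lambda_{k_-}=0$, which would make $L$ exceptional. As $\langle v,L-te_j\rangle>\beta_H(v)$, the vector $v$ is free.

Otherwise $v_i>0$ for some $i$. Let $j\le i$ be the largest index with $j-1\in I(H)\cup\{0\}$. Then $v_j>0$. For small $t>0$, the vector $L+te_j$ lies in $\fC_H$ unless $j=k_++1$ and $\lambda_{k_++1}=0$, which is again excluded. So $v$ is free.
\end{proof}

For $L\in\Lper(H)$ consider the nonempty compact set
\[
\cM_L=\{\mu\colon(\mu,L)\in\cP(H)\}.
\]
Theorem~\ref{t.A} is a consequence of the next statement.

\begin{proposition}\label{p.residual}
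If $L\in\Lper(H)$ is nonexceptional, then a residual subset of $\cM_L$ consists of ergodic measures with spectrum $L$, support $H$, and zero entropy.
\end{proposition}

\begin{proof}
By Lemma~\ref{l.defect} it suffices to show that, for each relevant $\Phi$, the function $\Delta_\Phi(\cdot,L)$ vanishes on a residual subset of $\cM_L$. In the first case of Lemma~\ref{l.dichotomy} it vanishes identically, by Proposition~\ref{p.free}. So assume that $\Lper(H)-D(H)$ contains a ball $B_\rho(L)$.

Let $\mu\in\cM_L$ and take $q_n$ from Proposition~\ref{p.P}\eqref{P.approx}. By upper semicontinuity and \eqref{e.periodicdefect}, $\Delta_\Phi(\mu,L)\ge0$. Choose $t_n\to0$ with $|L(q_n)-L|<t_n\rho$; we may assume $0<t_n<1$. Then we can write
\[
L+\frac{1-t_n}{t_n}\big(L-L(q_n)\big)=L_n-d_n,\qquad(\nu_n,L_n)\in\cP(H),\quad d_n\in D(H).
\]
Put $\mu_n=(1-t_n)\mu_{q_n}+t_n\nu_n$. Since
\[
(1-t_n)L(q_n)+t_nL_n=L+t_nd_n,
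\]
convexity gives $(\mu_n,L+t_nd_n)\in\cP(H)$. Proposition~\ref{p.P}\eqref{P.major} then gives $\mu_n\in\cM_L$.

We have $\mu_n\to\mu$. As $\Phi(f,\cdot)$ is affine and bounded, $\Phi(f,\mu_n)-\Phi(f,\mu_{q_n})\to0$. By \eqref{e.periodicdefect} and the continuity of $\Phi^0$, it follows that $\Delta_\Phi(\mu_n,L)\to0$. Thus, for every $\eta>0$, the open subset $\{\Delta_\Phi(\cdot,L)<\eta\}$ of $\cM_L$ is dense. Intersecting these sets over $\eta=1,\frac12,\frac13,\dots$ finishes the proof.
\end{proof}

\section{Isolated classes: proof of Theorem~\ref{t.B} and Corollary~\ref{c.C}}\label{s.B}

Let $f\in\cR$ and let $H$ be a nontrivial isolated class.

\begin{lemma}\label{l.strict}
Every $L\in\Lper(H)$ satisfies $\lambda_{k_-}>0>\lambda_{k_++1}$.
\end{lemma}

\begin{proof}
Suppose there are periodic points $q_n\in H$ with $\lambda_{k_-}(q_n)\to0$. Choose $t_n\to0$ with $t_n>\lambda_{k_-}(q_n)$ and $t_n$ different from all exponents of $q_n$. Use Franks' lemma to multiply the derivative along $\orb(q_n)$ by $e^{-t_n}$. We get $g_n\to f$ for which $q_n$ is hyperbolic of $\mathrm u$-index less than $k_-$. Along a subsequence this index is constant and the orbits converge to a subset of $H$. By Theorem~\ref{t.generic}\eqref{g.index}, $f$ has a periodic orbit of that index in an isolating neighborhood of $H$, and hence in $H$. This contradicts the definition of $k_-$. The other inequality is symmetric.
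\end{proof}

In particular, $H$ has no exceptional vectors. By Theorem~\ref{t.generic}\eqref{g.isolated},
\begin{equation}\label{e.graph}
(\mu,L(\mu))\in\cP(H)\qquad\text{for every }\mu\in\Minv(H,f).
\end{equation}
Hence $\cL(H)=\Lper(H)$, and this set is compact and convex. For $L\in\cL(H)$, \eqref{e.graph} shows that $\{\mu\in\Minv(H,f)\colon L(\mu)=L\}$ is contained in $\cM_L$. By Proposition~\ref{p.residual}, the ergodic measures with spectrum $L$, support $H$, and zero entropy are dense in the nonempty set $\cM_L$. This proves Theorem~\ref{t.B}.

If $f\in\cR$ is transitive, then $M$ is a chain recurrence class. By Theorem~\ref{t.generic}\eqref{g.class} it is a homoclinic class, which is nontrivial and isolated. Theorem~\ref{t.B} and \eqref{e.graph} give Corollary~\ref{c.C}. \qed

\section{Optimizing measures: proof of Theorem~\ref{t.D}}\label{s.D}

Let $f\in\cR$ and let $H$ be a nontrivial class. For a free vector $v$, consider
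\[
F_v=\{(\mu,L)\in\cP(H)\colon\langle v,L\rangle=\beta_H(v)\}.
\]
This set is nonempty and convex. By Proposition~\ref{p.free} and Lemma~\ref{l.defect}, each of its elements has the form $(\mu,L(\mu))$, where $\mu$ is ergodic with support $H$ and zero entropy. The average of two distinct invariant measures is not ergodic. Therefore
\begin{equation}\label{e.singleton}
F_v=\{(\mu_v,L(\mu_v))\}\qquad\text{for a single measure }\mu_v.
\end{equation}

Since $\fC_H$ is a cone, the supremum of $\langle v,\cdot\rangle$ over it is $0$ or $+\infty$. This supremum is at least $\beta_H(v)$. So $v$ is free whenever $\beta_H(v)\ne0$. Item (1) now follows from \eqref{e.singleton} and the compactness of $\cP(H)$.

Assume from now on that $H$ is isolated. By \eqref{e.graph}, a measure $\mu\in\Minv(H,f)$ maximizes $\langle v,L(\cdot)\rangle$ exactly when $(\mu,L(\mu))\in F_v$. This gives the uniqueness in item (2). The maximum of $\lambda_i$ on $\cL(H)$ is positive if $i\le k_+$, and by Lemma~\ref{l.strict} it is negative if $i>k_+$. Likewise, its minimum is negative if $i>k_-$ and positive if $i\le k_-$. Thus $\beta_H(\pm e_i)\ne0$, which completes item (2).

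Finally, let $L\in\partial\cL(H)$ have distinct entries. By Lemma~\ref{l.strict}, $L\in\interior\fC_H$. Choose $v\ne0$ with $\langle v,L\rangle=\beta_H(v)$. Then $L+tv\in\fC_H$ for small $t>0$, so $v$ is free. By \eqref{e.singleton}, $L=L(\mu_v)$ is the only point of $\cL(H)$ at which $\langle v,\cdot\rangle$ is maximal. By \eqref{e.graph}, $\mu_v$ is the only invariant measure on $H$ with spectrum $L$. This proves item (3). \qed

\end{document}
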